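# A one-contraction proof of the Puha–Williams theorems for the critical processor sharing fluid model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puha and Williams identified the invariant states of the critical processor sharing fluid model, proved convergence to them, and obtained uniform polynomial rates. We prove all of these results from the definition of the model, without any renewal theorem, coupling or entropy. Combining the equation for the total mass with a small multiple of the workload conservation law turns it into a strict contraction. The proof also gives the optimal exponents.

## 1. Introduction

### The model

Write $\langle g,\zeta\rangle=\int g\,d\zeta$, $\chi(x)=x$ and $(g*v)(s)=\int_0^s g(r)v(s-r)\,dr$. Integrals without limits are over $\mathbb R_+=[0,\infty)$. The total variation norm is $\|\zeta\|=\sup_{|g|\le1}|\langle g,\zeta\rangle|$. Of the Prohorov metric $\rho$ on finite measures we need only the immediate bounds
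$$|\langle1,\zeta-\zeta'\rangle|\le\rho(\zeta,\zeta')\le\|\zeta-\zeta'\|.$$

Let $\nu$ be a probability measure on $(0,\infty)$ with finite mean $1/\alpha$. Put
$$f(x)=\alpha\,\nu(x,\infty),\qquad \nu_e(dx)=f(x)\,dx,\qquad G(x)=\int_x^\infty f,\qquad m=\int G\in(0,\infty].$$
Thus $f$ is a nonincreasing probability density with mean $m$, and $f(0+)=f(0)=\alpha$.

A *fluid model solution* is a weakly continuous path $(\mu(t))_{t\ge0}$ of finite nonnegative measures on $\mathbb R_+$, none charging $0$, with the following property. Let $Z(t)=\langle1,\mu(t)\rangle$ and $t^*=\inf\{t:Z(t)=0\}$. Then $\mu(t)=0$ for $t\ge t^*$, and
$$\langle g,\mu(t)\rangle=\langle g,\mu(0)\rangle-\int_0^t\frac{\langle g',\mu(u)\rangle}{Z(u)}\,du+\alpha t\langle g,\nu\rangle\qquad(t<t^*)\tag{1}$$
for all $g\in C_b^1(\mathbb R_+)$ with $g(0)=g'(0)=0$.

Every finite atomless measure $\xi$ is the initial state of exactly one solution [4, Theorem 3.1]. We use this fact only for the optimality statement in Section 4. Given $\xi$, put
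$$h(x)=\xi(x,\infty),\qquad w=\int h=\langle\chi,\xi\rangle .$$
When $w<\infty$, put $\kappa=w/m$, so that $\kappa=0$ if $m=\infty$.

### Known results

Puha and Williams [9, Theorems 1.1–1.3] proved the following.

* **(A)** The solution is constant if and only if $\xi=a\nu_e$ for some $a\ge0$.
* **(B)** If $w<\infty$, then $\mu(t)\to\kappa\nu_e$ weakly.
* **(C1)** If $\langle\chi^{2+\varepsilon},\nu\rangle<\infty$, then $\rho(\mu(t),\kappa\nu_e)=O(t^{-\varepsilon/4})$, uniformly over $\xi$ whose moments of orders $0,1,1+\varepsilon$ are at most $M$.
* **(C2)** If $\langle\chi^{3+\varepsilon},\nu\rangle<\infty$, then $\|\mu(t)-\kappa\nu_e\|=O(t^{-\varepsilon})$, uniformly over $\xi$ whose moments of orders $0,1,2,2+\varepsilon$ are at most $M$.

Here $\varepsilon,M>0$. Their proof of (B) uses the key renewal theorem, following Chen, Kella and Weiss [2]. The two rates have separate proofs, which occupy Sections 5 and 6 and the appendix of [9]. Both rest on Lindvall's coupling theory [7]: one through a rate in Blackwell's theorem, the other through moment bounds for a coupling time.

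The same authors later developed a relative entropy approach aimed at networks [10]. To my knowledge it needs additional hypotheses and does not give these rates. Convergence results for related models appear in [3, 11]. General polynomial rates are available for renewal equations by coupling [6, 7], and for Markov semigroups by Harris-type theorems [1]. Quoting such a result would move the main difficulty into the citation.

### What is new

**Theorem.** *Let $\mu$ be a fluid model solution with atomless initial state $\xi$.*

**(a)** *$\mu$ is constant if and only if $\xi=a\nu_e$ for some $a\ge0$.*

**(b)** *If $w<\infty$, then $\|\mu(t)-\kappa\nu_e\|\to0$. This includes the case $m=\infty$.*

**(c)** *Let $p>0$ and $\langle\chi^{2+p},\nu\rangle<\infty$. There is a finite constant $C=C(\nu,p)$ such that, whenever $N=\langle(1+\chi)^{1+p},\xi\rangle<\infty$,*
$$\|\mu(t)-\kappa\nu_e\|\le C\,N^{1+p}\,t^{-p}\qquad\text{for all }t>0 .$$

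Parts (a) and (b) contain (A) and (B). Since $N\le2^p\langle1+\chi^{1+p},\xi\rangle$, part (c) contains both rates.

* With $p=\varepsilon$ it gives (C1), in total variation and with $t^{-\varepsilon}$ in place of $t^{-\varepsilon/4}$.
* With $p=1+\varepsilon$ it gives (C2), with $t^{-1-\varepsilon}$ in place of $t^{-\varepsilon}$.

Section 4 shows that these exponents are optimal.

The main contribution is the proof. Beyond calculus and basic integration theory, it uses only Gronwall's inequality. Section 2 reduces the model to a scalar equation $z=h+f*z$. This reduction is due to Gromoll, Puha and Williams [4], and we reprove it in full. Section 3 then replaces the kernel $f$ by $f-cG$, using conservation of workload.

Subtracting a multiple of a conservation law is a known way to obtain exponential decay in age-structured population equations; see Perthame [8, Chapter 3], and [5] for related work. The usual hypothesis there would read $f\ge cG$ in our notation. It forces $G(x)\le e^{-cx}$ and so excludes heavy tails. Our observation is that no such hypothesis is needed: *if $m<\infty$, the signed kernel $f-cG$ has $L^1$ norm less than one for all small $c>0$.* I have not seen this argument in the literature.

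If $\xi=0$, then $\mu\equiv0$ and the theorem is trivial. From now on $\xi\ne0$, so $w>0$.

## 2. Reduction to a scalar equation

Let $\theta_r$ shift a measure left by $r$ and discard the mass that reaches the origin:
$$(\theta_r\zeta)(A)=\zeta\{x>r:x-r\in A\}.$$
The measures $\theta_r\xi$, $\alpha\theta_r\nu$ and $\theta_r\nu_e$ have total masses $h(r)$, $f(r)$ and $G(r)$.

The function $S(t)=\int_0^t du/Z(u)$ is an increasing bijection from $[0,t^*)$ onto an interval $[0,s^*)$. Define a positive continuous function $z$ on $[0,s^*)$ by $z(S(t))=Z(t)$. Throughout, $s$ and $t$ are related by
$$s=S(t),\qquad\text{equivalently}\qquad t=\int_0^s z .\tag{2}$$

**Lemma 1.** *We have $s^*=t^*=\infty$, and*
$$\mu(t)=\theta_s\xi+\alpha\int_0^s z(s-r)\,\theta_r\nu\,dr,\tag{3}$$
$$z=h+f*z.\tag{4}$$

*Proof.* Fix $t<t^*$ and $g\in C_c^\infty(0,\infty)$, extended by zero to $\mathbb R$. For $r\ge0$, the translate $g_r=g(\cdot-r)$ is admissible in (1). The function $\Phi(u,r)=\langle g_r,\mu(u)\rangle$ has partial derivatives
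$$\partial_r\Phi=-\langle g_r',\mu(u)\rangle,\qquad \partial_u\Phi=-\frac{\langle g_r',\mu(u)\rangle}{Z(u)}+\alpha\langle g_r,\nu\rangle .$$
These are jointly continuous, because $\mu$ is weakly continuous and $g,g'$ are uniformly continuous. By the chain rule,
$$\frac{d}{du}\Phi\bigl(u,s-S(u)\bigr)=\alpha\langle g_{s-S(u)},\nu\rangle .$$
Integrate over $[0,t]$ and substitute $r=s-S(u)$. Since $\langle g_r,\zeta\rangle=\langle g,\theta_r\zeta\rangle$, the two sides of (3) agree on $g$. Neither side charges $0$, so (3) holds for $t<t^*$. Taking total masses gives (4) on $[0,s^*)$.

Suppose $s^*<\infty$. Since $f\le\alpha$, equation (4) and Gronwall's inequality show that $z$ is bounded. Then $t^*<\infty$ by (2), so $z(s)\to Z(t^*)=0$ as $s\uparrow s^*$. But (4) and the monotonicity of $f$ give $z(s)\ge\int_0^s f(s^*-r)z(r)\,dr$. This increases to a positive limit because $f(0+)>0$, a contradiction.

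Hence $s^*=\infty$. Integrating (4) over $\mathbb R_+$ gives $t^*=w+t^*$, so $t^*=\infty$. ∎

We have $\nu_e=\alpha\int\theta_r\nu\,dr$, since both sides give mass $G(x)$ to $(x,\infty)$ and neither charges $0$. Consequently
$$\nu_e=\theta_s\nu_e+\alpha\int_0^s\theta_r\nu\,dr .$$
Subtracting $a$ times this identity from (3), we obtain for every $a\ge0$
$$\|\mu(t)-a\nu_e\|\le\|\theta_s(\xi-a\nu_e)\|+(f*|z-a|)(s).\tag{5}$$
The first term on the right is at most $h(s)+aG(s)$.

**Proof of (a).** Since $f*1=1-G$, equation (4) can be written as
$$z-a=(h-aG)+f*(z-a).\tag{6}$$
If $\mu$ is constant, then $z$ is a constant $a$. Then (6) gives $h=aG$, that is, $\xi=a\nu_e$. Conversely, if $\xi=a\nu_e$, then (6) and Gronwall's inequality give $z\equiv a$, and (5) gives $\mu\equiv a\nu_e$. ∎

## 3. The contraction

A convolution inequality is easy to use when its kernel has mass less than one.

**Lemma 2.** *Let $v,b,q$ be nonnegative functions on $\mathbb R_+$, with $v$ continuous, $b$ bounded and $\lambda=\int q<1$. If $v\le b+q*v$, then*
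$$\sup v\le\frac{\sup b}{1-\lambda},\qquad \limsup_{s\to\infty}v(s)\le\frac{\limsup_{s\to\infty}b(s)}{1-\lambda}.$$

*Proof.* For every $L$ we have $\max_{[0,L]}v\le\sup b+\lambda\max_{[0,L]}v$, which gives the first bound. As $v$ is therefore bounded, Fatou's lemma gives $\limsup(q*v)\le\lambda\limsup v$. This gives the second. ∎

The kernel in (4) has mass exactly one, so we change it. From $G=1-1*f$ and (4),
$$G*z=1*(z-f*z)=1*h .$$
This identity expresses conservation of workload. Combining it with (4), we get for every $c>0$
$$\boxed{\;z(s)=h(s)+c\int_0^s h+(k*z)(s),\qquad k=f-cG.\;}\tag{7}$$

Since $f$ is nonincreasing, $f(x)>0$ wherever $G(x)>0$. So, by monotone convergence,
$$0<m_c:=\int\min(f/c,\,G)\ \uparrow\ m\qquad\text{as }c\downarrow0 .$$
The identities $k^+=f-\min(f,cG)$ and $|k|=f+cG-2\min(f,cG)$ give
$$\int k^+=1-cm_c,\qquad\text{and, if }m<\infty,\qquad\int|k|=1-c\,(2m_c-m).\tag{8}$$

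**Proof of (b).** By (7), $z\le h+cw+k^+*z$. Since $h$ decreases to $0$, Lemma 2 and (8) give
$$\sup z\le\frac{h(0)+cw}{cm_c},\qquad\limsup_{s\to\infty}z(s)\le\frac{w}{m_c}.\tag{9}$$
If $m=\infty$, letting $c\downarrow0$ shows that $z(s)\to0=\kappa$.

If $m<\infty$, fix $c=c(\nu)$ with $m_c>m/2$. Then $\int|k|<1$ by (8). Put $y=z-\kappa$. Since $\kappa\int k=\kappa-cw$, equation (7) becomes
$$y=b+k*y,\qquad b(s)=h(s)-c\int_s^\infty h-\kappa\int_s^\infty k .\tag{10}$$
The function $b$ is bounded and tends to $0$. Lemma 2, applied to $|y|\le|b|+|k|*|y|$, gives $y(s)\to0$.

In both cases $z-\kappa$ is bounded and tends to $0$. By dominated convergence, the right side of (5) with $a=\kappa$ tends to $0$ as $s\to\infty$. Since $S(t)\to\infty$, this proves (b). ∎

**Proof of (c).** We apply the same contraction with a weight. By Tonelli's theorem, the hypothesis on $\nu$ gives
$$\int(1+\chi)^p(f+G)<\infty .$$
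In particular $m<\infty$, and we keep $c$, $k$, $y$ and $b$ as in (10). By dominated convergence, we can fix $\delta=\delta(\nu,p)\in(0,1]$ so small that
$$\omega(x)=(1+\delta x)^p\qquad\text{satisfies}\qquad\lambda:=\int\omega|k|<1 .$$
Below, $C_1,C_2,C_3$ depend only on $\nu$ and $p$.

Since $\omega(s)\le\omega(r)\,\omega(s-r)$ for $0\le r\le s$, equation (10) gives
$$\omega|y|\le\omega|b|+(\omega|k|)*(\omega|y|).$$
Since $\omega$ is increasing,
$$\omega(s)h(s)\le\langle\omega,\xi\rangle\le N,\qquad
\omega(s)\int_s^\infty h\le\langle\omega\chi,\xi\rangle\le N,\qquad
\omega(s)\int_s^\infty|k|\le1 .$$
Also $\kappa\le N/m$. Thus $\omega|b|\le(1+c+1/m)N$, and Lemma 2 gives $\omega|y|\le C_1N$.

Now take $a=\kappa$ in (5) and multiply by $\omega(s)$. The same two properties of $\omega$ give
$$\omega(s)\,\|\mu(t)-\kappa\nu_e\|\le N+(\kappa+C_1N)\int\omega f\le C_2N .$$
Finally, (2) and (9) give $t\le s\sup z\le C_3Ns$. Hence $\omega(s)\ge\bigl(\delta t/(C_3N)\bigr)^p$, and (c) holds with $C=C_2(C_3/\delta)^p$. ∎

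This completes the proof of the theorem, and hence of Theorems 1.1–1.3 of [9].

## 4. The exponent is optimal

**Proposition.** *Let $p,M>0$ and $\langle\chi^{2+p},\nu\rangle<\infty$. There is $a>0$ with the following property. For every $t\ge a$, some atomless initial state $\xi$ with $\langle(1+\chi)^{1+p},\xi\rangle\le M$ satisfies*
$$\rho(\mu(t),\kappa\nu_e)\ge\frac{a^{1+p}}{2m}\,t^{-p}.$$

*Proof.* Choose $a>0$ with $a\bigl(\langle(1+\chi)^{1+p},\nu_e\rangle+4^{1+p}\bigr)\le M$, and let $L=t/a\ge1$. For $j=1,2$, let $U_j$ be the uniform law on $[jL,(j+1)L]$, and put
$$\xi_j=a\nu_e+aL^{-1-p}U_j .$$
Both measures satisfy the moment bound. We mark the associated solutions and quantities with the subscript $j$.

On $[0,L]$ we have $h_1=h_2\ge aG$. By (6) and Gronwall's inequality, applied to $|z_1-z_2|$ and to $(a-z_j)^+$, it follows that $z_1=z_2\ge a$ on $[0,L]$. Then (2) gives $S_1(t)=S_2(t)\le L$, so $Z_1(t)=Z_2(t)$.

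On the other hand, $\kappa_2-\kappa_1=aL^{-p}/m$. So for at least one $j$,
$$\rho(\mu_j(t),\kappa_j\nu_e)\ge|Z_j(t)-\kappa_j|\ge\frac{aL^{-p}}{2m}=\frac{a^{1+p}}{2m}\,t^{-p}.\qquad∎$$

The worst-case error is therefore of exact order $t^{-\varepsilon}$ over the class in (C1), and of exact order $t^{-1-\varepsilon}$ over the class in (C2). This holds in both metrics, for every $\nu$ satisfying the corresponding moment hypothesis.
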